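\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Disjointness from all minimal systems]{A short proof of the Xu--Ye theorem on disjointness from all minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable discrete group. Xu and Ye characterized the transitive $G$-systems that are disjoint from all minimal $G$-systems. We give a short, self-contained proof of their theorem. The main step is to find a nonzero minimal point of the Bernoulli shift supported in a given thickly syndetic set. We obtain it by compactness from one elementary lemma on disjoint translates.
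\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable discrete group with identity $e$. A {\it $G$-system} $(X,G)$ is a nonempty compact metrizable space $X$ on which $G$ acts by homeomorphisms. A {\it joining} of $(X,G)$ and $(Y,G)$ is a closed subset of $X\times Y$ which is invariant under the diagonal action and projects onto both factors. The two systems are {\it disjoint} if $X\times Y$ is their only joining. This notion is due to Furstenberg, who asked which $\mathbb Z$-systems are disjoint from all minimal ones \cite[Problem G]{Fur}.

\medskip
For $G=\mathbb Z$, Huang and Ye \cite{HY} proved that a transitive system with this property is weakly mixing and has dense minimal points. Oprocha \cite{Opr} found a sufficient condition in terms of return times, and Huang, Shao and Ye \cite{HSY} showed that it is also necessary; see \cite{HSXY} for later characterizations. For every infinite group, Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} proved that the Bernoulli shift is disjoint from all minimal systems. Xu and Ye \cite{XY} then settled the transitive case of Furstenberg's problem for all countable groups. The purpose of this paper is to give a short proof of their theorem, which reads as follows (the terms are recalled in Section \ref{sec:pre}).

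\begin{thma}[Xu--Ye]\label{thmA}
A transitive system $(X,G)$ is disjoint from all minimal $G$-systems if and only if it is $\infty$-transitive and has a countable dense set $D$ of minimal points with the following property. Whenever $(Y,G)$ is minimal, $y\in Y$, $V$ is an open neighborhood of $y$ and $U\subset X$ is nonempty and open, the set
\[ \{g\in G: gx\in U,\ gy\in V\}\]
is right syndetic for some $x\in D\cap U$.
\end{thma}

The difficult part is the density of the minimal points. It rests on the next statement, which for right thickly syndetic $T$ is \cite[Theorem B]{XY}. The weaker hypothesis below was introduced by Glasscock and Le \cite{GL} for subsets of $\mathbb N$, and Li and Yang \cite[Proposition 3.3]{LY} recently proved the result under it for countable groups. We adopt it because it costs nothing in our argument.

\begin{thma}\label{thmB}
Let $T\subset G$ be a nonempty set such that $\{g\in G: Fg\subset T\}$ is right syndetic for every finite $F\subset T$; for instance, let $T$ be right thickly syndetic. Then ${\bf 1}_S$ is a minimal point of the Bernoulli shift $2^G$ for some nonempty $S\subset T$.
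\end{thma}

The earlier proofs for general groups build the minimal point itself. Exact copies of its finite patterns must then be placed at all scales without damaging one another. Xu and Ye achieve this by extending the blueprints of Gao, Jackson and Seward \cite[Chapter 5]{GJS}. Li and Yang use a recursion on finite patterns, with word metrics and two covering invariants that control the boundaries of the blocks.

\medskip
We do not construct the minimal point, and we ask only for inclusions in place of exact copies. Starting from the whole group, we delete points so that the remaining set is {\it contained in} a translate of $T$ on syndetically many windows of a given size, while it still {\it contains} a translate of $T$ on every window of that size. The first property survives all further deletions. The second allows us to repeat the step at the next smaller size, and in the end it keeps the set nonempty. Thus different scales need not fit together, and there are no boundaries to control. By compactness we get a subshift, and any minimal subset of it contains the required point. Choosing maximal disjoint families of translates from large scales to small ones is an idea taken from \cite{GJS}, also used in \cite{Zuc,XY,LY}, and deletion of points appears in the shift-punch construction of \cite{GL}. The simplification comes from the pair of inclusions.

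\medskip
The rest of Theorem \ref{thmA} is shortened as well. In \cite{XY}, $\infty$-transitivity is obtained from Glasner's theory of proximal quasi-factors \cite{Gla}. Here it follows, together with the syndeticity condition, from the elementary Lemma \ref{lem:omega}. The proof of sufficiency is the argument of \cite{Opr,HSY,XY}. For completeness we also derive the sufficient conditions of \cite[Theorem C]{XY}; they play no role in the other two theorems.

\begin{thma}[Xu--Ye]\label{thmC}
A $G$-system is disjoint from all minimal $G$-systems in each of the following cases:
\begin{itemize}
\item[(1)] it is totally transitive with dense small periodic sets;
\item[(2)] it is totally transitive with dense regular minimal points;
\item[(3)] it is $\infty$-transitive with dense distal points.
\end{itemize}
\end{thma}

\medskip
\noindent{\bf Organization of the paper}. Section \ref{sec:pre} contains the definitions and three short lemmas. Theorem \ref{thmA} is deduced from Theorem \ref{thmB} in Section \ref{sec:A}, and Theorem \ref{thmC} is treated in Section \ref{sec:C}. The proof of Theorem \ref{thmB} occupies Section \ref{sec:B} and uses only the definitions.

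\section{Preliminary}\label{sec:pre}

\subsection{Subsets of groups}
A set $S\subset G$ is
\begin{itemize}
\item[(1)] {\it right syndetic} if $G=FS$ for some finite $F\subset G$; equivalently, if there is a finite $K\subset G$ such that $S$ meets $Kg$ for every $g\in G$;
\item[(2)] {\it right thick} if for every finite $F\subset G$ there is $g\in G$ with $Fg\subset S$;
\item[(3)] {\it right thickly syndetic} if $\{g\in G: Fg\subset S\}$ is right syndetic for every finite $F\subset G$.
\end{itemize}
From now on we drop the word ``right''. By the second form of (1), every syndetic set meets every thick set.

\subsection{Topological dynamical systems}
Let $(X,G)$ be a system and $\rho$ a compatible metric. For $x\in X$ and $W\subset X$ we write $N(x,W)=\{g\in G: gx\in W\}$. The system is {\it transitive} if every nonempty open invariant set is dense. By Baire's theorem it then has a point with dense orbit. It is {\it $\infty$-transitive} if the diagonal action on $X^k$ is transitive for all $k\geq1$.

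A {\it minimal set} is a nonempty closed invariant set in which every orbit is dense, and its elements are called {\it minimal points}. The system is {\it minimal} if $X$ is a minimal set. By Zorn's lemma, every nonempty closed invariant set contains a minimal set.

The {\it Bernoulli shift} is $2^G=\{0,1\}^G$ with the action $(gz)(h)=z(hg)$. If a set $S\subset G$ is identified with its indicator function ${\bf 1}_S$, then $g$ sends $S$ to $Sg^{-1}$.

\begin{lem}\label{lem:synd}
Let $W\subset X$ be open and let $Z\subset GW$ be closed and invariant. Then $N(z,W)$ is syndetic for every $z\in Z$.
\end{lem}
\begin{proof}
By compactness, $Z\subset FW$ for a finite $F\subset G$. So for each $g\in G$ there is $f\in F$ with $f^{-1}gz\in W$. This means that $G=F\,N(z,W)$.
\end{proof}

\subsection{Two lemmas for disjointness}
The first lemma sharpens the joining argument in the proof of \cite[Theorem 3.3]{HSY}.

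\begin{lem}\label{lem:omega}
Suppose that a transitive system $(X,G)$ is disjoint from a minimal system $(Y,G)$, and let $W\subset X\times Y$ be nonempty and open. Then
\[ \Omega(W)=\{x\in X: \{x\}\times Y\subset GW\}\]
is open and dense, and $\overline{Gx}\times Y\subset GW$ for every minimal point $x\in\Omega(W)$.
\end{lem}
\begin{proof}
The set $J=(X\times Y)\setminus GW$ is closed and invariant, and $\Omega(W)$ is the complement of its projection to $X$. Hence $\Omega(W)$ is open and invariant. If it were empty, then $J$ would project onto $X$, and also onto $Y$ by minimality. So $J$ would be a joining that misses $W$, which is impossible. Thus $\Omega(W)$ is nonempty, and it is dense by transitivity.

If $x\in\Omega(W)$ is a minimal point, then $\overline{Gx}\setminus\Omega(W)$ is a proper closed invariant subset of a minimal set, so it is empty.
\end{proof}

The second lemma is a form of the theorem of Akin and Kolyada on proximal cells \cite{AK}, which was extended to group actions in \cite{XY}.

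\begin{lem}\label{lem:prox}
Let $(X,G)$ be $\infty$-transitive and let $D\subset X$ be countable. Then there is $x_0\in X$ such that $\{g\in G:\rho(gx,gx_0)<\varepsilon\}$ is thick for all $x\in D$ and $\varepsilon>0$.
\end{lem}
\begin{proof}
For $x\in D$ and $m\geq1$, consider the open set
\[ O_{x,m}=\{z\in X: \rho(gx,gz)<1/m\text{ for some }g\in G\}.\]
Cover $X$ by nonempty open sets $U_1,\dots,U_k$ of diameter less than $1/m$. Given a nonempty open set $U$, transitivity of $X^k$ yields $g\in G$ such that $gU$ meets every $U_i$. One of the $U_i$ contains $gx$, so $U$ meets $O_{x,m}$. Thus each $O_{x,m}$ is dense, and by Baire's theorem some point $x_0$ lies in all of them.

Let $x\in D$, $\varepsilon>0$ and a finite $F\subset G$ be given. Choose $m$ such that $\rho(u,v)<1/m$ implies $\rho(fu,fv)<\varepsilon$ for all $f\in F$, and then $g$ with $\rho(gx,gx_0)<1/m$. The set in the statement contains $Fg$.
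\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

Theorem \ref{thmB} is needed only for the following proposition. The deduction goes back to \cite{HY}.

\begin{prop}\label{prop:dense}
If a transitive system $(X,G)$ is disjoint from all minimal systems, then its minimal points are dense.
\end{prop}
\begin{proof}
Suppose that $U$ is a nonempty open set whose closure contains no minimal point. Fix $x\in X$ with dense orbit and put $T=G\setminus N(x,U)$.

For a finite $F\subset G$, the open set $W=\{z\in X: Fz\cap\overline U=\emptyset\}$ contains all minimal points. Every orbit closure contains a minimal point, so $X=GW$. By Lemma \ref{lem:synd}, $N(x,W)$ is syndetic. Since $F\,N(x,W)\subset T$, we conclude that $T$ is thickly syndetic.

Theorem \ref{thmB} gives a nonempty $S\subset T$ such that $y={\bf 1}_S$ is a minimal point. Let $Y=\overline{Gy}$ and $V=\{z\in Y: z(e)=1\}$. Then $N(y,V)=S$, so $V$ is a nonempty open subset of $Y$ and the orbit of $(x,y)$ misses $U\times V$. The closure of this orbit is therefore a joining other than $X\times Y$, a contradiction.
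\end{proof}

Following \cite{XY}, for $D\subset X$ and a system $(Y,G)$ we call $(D,Y)$ a {\it resonating pair} if, for every $y\in Y$, every open $V\ni y$ and every nonempty open $U\subset X$, the set $N((x,y),U\times V)$ is syndetic for some $x\in D\cap U$. We prove Theorem \ref{thmA} in the stronger form established there.

\begin{thm}\label{thm:full}
For a transitive system $(X,G)$ the following are equivalent.
\begin{itemize}
\item[(1)] $(X,G)$ is disjoint from all minimal systems.
\item[(2)] $(X,G)$ is $\infty$-transitive, and for each minimal $(Y,G)$ there is a countable $D\subset X$ such that $(D,Y)$ is a resonating pair.
\item[(3)] $(X,G)$ is $\infty$-transitive, and there is a countable dense set $D$ of minimal points such that $(D,Y)$ is a resonating pair for each minimal $(Y,G)$.
\end{itemize}
\end{thm}
\begin{proof}
(1) $\Longrightarrow$ (3). By Proposition \ref{prop:dense}, $X$ has a countable dense set $D$ of minimal points. Let $(Y,G)$ be minimal and let $U\subset X$ and $V\subset Y$ be nonempty and open. By Lemma \ref{lem:omega} there is a point $x\in D\cap U\cap\Omega(U\times V)$, and it satisfies $\overline{Gx}\times Y\subset G(U\times V)$. By Lemma \ref{lem:synd}, $N((x,y),U\times V)$ is syndetic for all $y\in Y$. So $(D,Y)$ is a resonating pair.

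\medskip
Since orbits are dense in minimal sets, $\infty$-transitivity is a consequence of the following claim (compare \cite[Theorem 2.9]{AG}).

\medskip
\noindent{\bf Claim}. For each $k\geq0$, any two nonempty open subsets of $X^k$ are met by a common minimal set.

\medskip
This is trivial for the one-point system $X^0$. Assume it for $k$, and let $U_1,U_2\subset X$ and $V_1,V_2\subset X^k$ be nonempty and open. Take a minimal set $Y\subset X^k$ that meets $V_1$ and $V_2$, and put $W_i=U_i\times(V_i\cap Y)$. By Lemma \ref{lem:omega} there is a point $x\in D\cap\Omega(W_1)\cap\Omega(W_2)$, and $\overline{Gx}\times Y\subset GW_1\cap GW_2$. Hence any minimal subset of $\overline{Gx}\times Y$ meets both $U_1\times V_1$ and $U_2\times V_2$. This proves the claim for $k+1$.

\medskip
(3) $\Longrightarrow$ (2) is immediate.

\medskip
(2) $\Longrightarrow$ (1). Let $J$ be a joining of $(X,G)$ with a minimal system $(Y,G)$. Take $D$ as in (2) and $x_0$ as in Lemma \ref{lem:prox}, and choose $y\in Y$ with $(x_0,y)\in J$.

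Let $p\in X$ and $\varepsilon>0$, and let $U$ and $V$ be the open $\varepsilon$-balls about $p$ and $y$. For some $x\in D$ the set $N((x,y),U\times V)$ is syndetic, so it contains an element $g$ of the thick set $\{g:\rho(gx,gx_0)<\varepsilon\}$. Then $(gx_0,gy)\in J$, $\rho(gx_0,p)<2\varepsilon$ and $gy\in V$. Letting $\varepsilon\to0$, we get $(p,y)\in J$. Thus $X\times\{y\}\subset J$. As $J$ is closed and invariant and $Gy$ is dense, $J=X\times Y$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec:C}

\subsection{Dense small periodic sets and regular minimal points}
A system $(X,G)$ is {\it totally transitive} if every finite index subgroup acts transitively in the sense of Section \ref{sec:pre}. It has {\it dense small periodic sets} if each nonempty open set contains a nonempty closed set invariant under some finite index subgroup. A point $x$ is a {\it regular minimal point} if each of its neighborhoods contains $Hx$ for some finite index subgroup $H$. The sets $\overline{Hx}$ show that case (2) is contained in case (1).

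\begin{proof}[Proof of Theorem \ref{thmC} (1) and (2)]
Let $J$ be a joining of $X$ with a minimal system $Y$, and let $U\subset X$ and $V\subset Y$ be nonempty and open. Take a nonempty closed $E\subset U$ invariant under a finite index subgroup $H$, which we may assume to be normal. The translates of an $H$-minimal subset of $Y$ are $H$-minimal and finite in number, so they cover $Y$. Let $Y_0$ be one of them that meets $V$.

The projection $X_0$ of $J\cap(X\times Y_0)$ to $X$ is closed and $H$-invariant, and its finitely many translates cover $X$. Hence $X_0$ has nonempty interior, and $X_0=X$ by total transitivity. So there is $(x,y)\in J\cap(E\times Y_0)$. Choosing $h\in H$ with $hy\in V$, we get $(hx,hy)\in J\cap(U\times V)$. Thus $J=X\times Y$.
\end{proof}

\subsection{Dense distal points}
A point $x$ is {\it distal} if $\inf_{g}\rho(gx,gx')>0$ for all $x'\in\overline{Gx}\setminus\{x\}$. We use the following standard facts about a minimal left ideal $I$ of the enveloping semigroup of a system \cite[Chapters 3 and 6]{Aus}: $I$ is compact, $Iz$ is a minimal set for each point $z$, and each nonempty closed subsemigroup of $I$ contains an idempotent.

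\begin{proof}[Proof of Theorem \ref{thmC} (3)]
Let $x\in X$ be distal, let $(Y,G)$ be minimal and let $y\in Y$. Take such an ideal $I$ for $(X\times Y,G)$; it acts on each coordinate. Since $Iy=Y$, the closed subsemigroup $\{p\in I: py=y\}$ is nonempty, so it contains an idempotent $u$. We have $ux\in\overline{Gx}$ and $u(ux)=ux$, so distality forces $ux=x$. Hence $(x,y)$ belongs to the minimal set $I(x,y)$. By Lemma \ref{lem:synd}, $N((x,y),W)$ is syndetic for every open $W\ni(x,y)$. Therefore any countable dense set $D$ of distal points satisfies condition (2) of Theorem \ref{thm:full}.
\end{proof}

\section{Rich sets and proof of Theorem \ref{thmB}}\label{sec:B}

Throughout this section $T$ is as in Theorem \ref{thmB}.

\subsection{Rich sets and trimmed sets}
We first choose finite symmetric sets $B_0\subset B_1\subset\cdots$ containing $e$, with union $G$. For $t\in T$ the set $t^{-1}T$ is syndetic by hypothesis, and hence so is $T$. Choose $B_0$ such that $T$ meets $B_0g$ for all $g\in G$.

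Given $B_n$, put $T_n=T\cap B_n^3$, where $B_n^3=B_nB_nB_n$. By hypothesis there is a finite set $K\ni e$ such that every translate $Kg$ contains an element $h'$ with $T_nh'\subset T$. Let $B_{n+1}$ contain $B_n^3K$ and the next element in a fixed enumeration of $G$. Then $B_n^3\subset B_{n+1}$, and
\begin{equation}\label{eq:scale}
\text{for all $g,t\in G$ there is $h\in G$ with }\ B_n^3h\subset B_{n+1}g\ \text{ and }\ T_nh\subset Tt.
\end{equation}
Indeed, take $h=h't$, where $h'\in Kgt^{-1}$ and $T_nh'\subset T$.

\begin{defn}
A set $S\subset G$ is
\begin{itemize}
\item[(1)] {\it $n$-rich} if for every $g\in G$ there is $t\in G$ with $Tt\cap B_ng\subset S$;
\item[(2)] {\it $n$-trimmed} if for every $g\in G$ there is $q\in B_{n+1}^2g$ with $S\cap B_nq\subset Tq$.
\end{itemize}
\end{defn}

Both properties are invariant under right translation. Both define closed subsets of $2^G$, because for a fixed $g$ each condition depends only on the intersection of $S$ with a finite set. Moreover, an $(n+1)$-rich set is $n$-rich, a $0$-rich set is nonempty by the choice of $B_0$, and every subset of an $n$-trimmed set is $n$-trimmed.

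\begin{lem}\label{lem:key}
Every $(n+1)$-rich set $S$ has a subset which is $n$-rich and $n$-trimmed.
\end{lem}
\begin{proof}
Let $Q\subset G$ be maximal under inclusion subject to two requirements: $T_nQ\subset S$, and the sets $B_n^3q$, $q\in Q$, are pairwise disjoint. Put
\[ S'=S\setminus (B_n\setminus T)Q.\]
For $q\in Q$, the only points deleted from $B_n^3q$ lie in $(B_n\setminus T)q$, by disjointness. Hence
\begin{equation}\label{eq:two}
T_nq\subset S'\quad\text{and}\quad S'\cap B_nq\subset Tq\qquad\text{for all }q\in Q.
\end{equation}

\noindent{\it $S'$ is $n$-rich}. Let $g\in G$. If $B_ng$ misses $B_nQ$, then nothing has been deleted from $B_ng$, and the condition at $g$ holds because $S$ is $n$-rich. Otherwise $B_ng$ meets $B_nq$ for some $q\in Q$. Then $B_ng\subset B_n^3q$, and so $Tq\cap B_ng\subset T_nq\subset S'$ by \eqref{eq:two}.

\medskip
\noindent{\it $S'$ is $n$-trimmed}. Let $g\in G$. Choose $t$ with $Tt\cap B_{n+1}g\subset S$, and then $h$ as in \eqref{eq:scale}. We have $T_nh\subset Tt\cap B_{n+1}g\subset S$. By the maximality of $Q$, the set $B_n^3h$ meets $B_n^3q$ for some $q\in Q$. Then $q\in B_n^3B_n^3h\subset B_{n+1}^2g$, and $S'\cap B_nq\subset Tq$ by \eqref{eq:two}.
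\end{proof}

\subsection{Existence of the minimal point}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Sigma_N\subset 2^G$ consist of the sets that are $0$-rich and are $n$-trimmed for all $n\leq N$. It is closed and invariant. It is also nonempty: the set $G$ is $(N+1)$-rich, and applying Lemma \ref{lem:key} successively with $n=N,N-1,\dots,0$ produces an element of $\Sigma_N$. The sets $\Sigma_N$ decrease, so their intersection is nonempty and contains a minimal set $Z$.

Take any $R\in Z$. For each $n$ there is $q_n\in G$ with $R\cap B_nq_n\subset Tq_n$. Thus $R_n=Rq_n^{-1}$ belongs to $Z$ and satisfies $R_n\cap B_n\subset T$. Let $S\in Z$ be the limit of a subsequence of $(R_n)$. Since the sets $B_n$ increase to $G$, we have $S\subset T$. Finally, $S$ is nonempty because it is $0$-rich, and ${\bf 1}_S$ is a minimal point because it lies in $Z$.
\end{proof}

\begin{rem}
Li and Yang \cite[Proposition 3.3]{LY} also obtain $e\in S$ when $e\in T$. This is not needed above, but the same proof gives it. Let $Q_n$ and $S_n$ be the sets $Q$ and $S'$ produced by Lemma \ref{lem:key} at level $n=N,\dots,0$. By \eqref{eq:two}, $Q_n$ meets the two requirements at level $n-1$, so we may choose $Q_{n-1}\supset Q_n$. As $e\in T_0$, we get $Q_n\subset Q_0\subset S_0$. Hence $S_0$ is $n$-trimmed for all $n\leq N$ in the stronger sense that the points $q$ can be taken in $S_0$ itself. This is again a closed invariant condition. If it is used in the definition of $\Sigma_N$, then we can arrange $e\in R_n$ for all $n$, and so $e\in S$.
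\end{rem}

\end{document}
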